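\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\usepackage[margin=1.2in]{geometry}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\osc}{osc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[theorem]{Example}
\newtheorem{defin}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Long cycles of 321-avoiding permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the scaling limit of the cycle type of a uniformly random $321$-avoiding permutation in $S_n$. Almost all points lie on cycles of length comparable to $n$, and the normalized cycle lengths converge to an explicit law built from a Brownian excursion. This law differs from the Poisson--Dirichlet law of unrestricted permutations: two random points lie on the same cycle with probability tending to $7/2-\pi^2/3$. The proof uses a determinantal identity to replace the trajectories of the permutation by a random walk, whose Green's function we then compute asymptotically.
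\end{abstract}

\maketitle

\section{Introduction}

A permutation $\pi\in S_n$ \emph{avoids} a pattern $\sigma\in S_k$ if no subsequence of $\pi_1\cdots\pi_n$ is in the same relative order as $\sigma$. Patterns are read from one-line notation, and it is a persistent problem to relate them to the cycles of $\pi$. Gaetz and Ryba \cite{GR} treated one direction, showing that every moment of a pattern count on a conjugacy class is a polynomial in $n$ and the numbers of short cycles. The opposite direction asks how the permutations avoiding a pattern are distributed among the conjugacy classes. Its best known instance, highlighted in \cite{GR}, is Stanley's problem of counting the $n$-cycles that avoid a pattern of length three.

Previous work on this question concerns either much smaller classes or short cycles. Cycles avoiding two patterns are counted in \cite{AE,BC}, avoiders of small order in \cite{AL}, and the fixed points of random avoiders are studied in \cite{MP,HRS2}. We know of no published limit theorem for the long cycles of a random permutation avoiding a single pattern.

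We prove such a theorem for the pattern $321$. Hoffman, Rizzolo, and Slivken \cite{HRS1} showed that a random $321$-avoider moves points by distances of order $\sqrt n$, with a profile given by a Brownian excursion. This is the critical width for band permutations. For the Mallows distribution, Gladkich and Peled \cite{GP} proved that all cycles have length $o(n)$ when the width is much smaller than $\sqrt n$, and that the Poisson--Dirichlet law holds when it is much larger; see also \cite{DH}. A $321$-avoider has the additional difficulty that it is determined by $2n$ bits, so that following one long cycle uses up a positive fraction of the randomness.

\subsection{The limit law}

Let $\ee$ be a standard Brownian excursion on $[0,1]$, and let $\xi_1,\xi_2,\ldots$ be independent uniform points of $[0,1]$, independent of everything else.

\begin{defin}\label{def:limit}
Fix $r\geq1$ and let time $t$ run from $0$ to $1$. For each $i\le r$, a \emph{source} and a \emph{sink} labelled $i$ appear at time $\xi_i$. Each pair consisting of an unmatched source and an unmatched sink becomes matched at rate $\ee(t)^{-2}$. Since $\int^1\ee^{-2}=\infty$ almost surely, every source is eventually matched. Define $\sigma_r\in S_r$ by $\sigma_r(i)=j$ if source $i$ is matched to sink $j$.
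\end{defin}

From now on $\pi$ is a uniformly random $321$-avoiding element of $S_n$, its cycle type is $\lambda_1\ge\lambda_2\ge\cdots$, and
\[
D(x)=2\,|\{z\le x:\pi(z)>x\}|.
\]
Put $x_i=\lceil n\xi_i\rceil$, and let $\sigma_{r,n}(i)=j$ if $x_j$ is the first of $x_1,\ldots,x_r$ to occur in the sequence $\pi x_i,\pi^2x_i,\ldots$.

\begin{theorem}\label{thm:main}
As $n\to\infty$:
\begin{enumerate}[label=(\alph*)]
\item\label{part:marks} For every $r$, the triple $\big(D(\lfloor n\,\cdot\rfloor)/\sqrt{2n},\,(\xi_i)_{i\le r},\,\sigma_{r,n}\big)$ converges in distribution to $\big(\ee,\,(\xi_i)_{i\le r},\,\sigma_r\big)$.
\item\label{part:lengths} The sequence $(\lambda_1/n,\lambda_2/n,\ldots)$ converges in distribution in $\ell^1$ to a random sequence with sum $1$. The limit is the sequence of ranked frequencies of the exchangeable partition of $\mathbb N$ whose restriction to $[r]$ is distributed as the partition into cycles of $\sigma_r$.
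\end{enumerate}
\end{theorem}

\begin{remark}
The theorem describes the conjugacy class of a typical $321$-avoider. It does not count the $n$-cycles, and we do not treat other patterns here.
\end{remark}

The limit is explicit enough for calculation. In the next statement and its proof, $\pi$ is the number $3.14\ldots$.

\begin{cor}
Two uniform points lie on the same cycle of a uniform $321$-avoiding permutation with probability tending to
\[
\frac72-\frac{\pi^2}{3}=0.2101\ldots,
\]
as compared with $1/2$ for an unrestricted permutation.
\end{cor}

\begin{proof}
Let $s<t$ be $\xi_1,\xi_2$ in increasing order, and let $J=\EE\exp(-\int_s^t\ee^{-2})$. By Theorem~\ref{thm:main} the limit is $J/2$. We use It\^o's measure on positive excursions \cite[Chapter XII]{RY}, with lifetime $\zeta$. By the Markov property, the integral of
$e^{-\zeta/2}\iint_{s<t<\zeta}\exp(-c\int_s^t\ee^{-2})\,ds\,dt$
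is a constant multiple of $\langle\phi,(1-\partial_x^2+2c/x^2)^{-1}\phi\rangle$, where $\phi(x)=e^{-x}$ and the operator has a Dirichlet condition at $0$. By scaling, $J$ is the ratio of its values at $c=1$ and $c=0$. These two operators are diagonalized by the Hankel transforms with kernels $\sqrt{2/\pi}\,(\frac{\sin kx}{kx}-\cos kx)$ and $\sqrt{2/\pi}\sin kx$. Substituting $k=\tan\vartheta$ gives
\[
J=\frac{\int_0^{\pi/2}(\vartheta\cot\vartheta-\cos^2\vartheta)^2\,d\vartheta}{\int_0^{\pi/2}\sin^2\vartheta\cos^2\vartheta\,d\vartheta}
=\frac{7\pi/16-\pi^3/24}{\pi/16}=7-\frac{2\pi^2}{3}.\qedhere
\]
\end{proof}

As in \cite{GP}, we expose the permutation from left to right. Many adjacent transpositions preserve its law. Once the cycles closed so far are known, a form of the BEST theorem \cite{AB,LeJan} expresses the probability that a source reaches a sink as the Green's function of a random walk on the remaining points. The main task is to show that removing the closed cycles does not obstruct this walk. We do so by induction on the exposed interval: if the closed cycles are sparse, then the walk satisfies an isoperimetric inequality, which in turn makes further cycles unlikely to close.

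Section~\ref{sec:switches} introduces the encoding of $\pi$ and the random walk. Section~\ref{sec:local} studies trajectories over short times, Section~\ref{sec:green} estimates the Green's function, and Section~\ref{sec:proof} deduces Theorem~\ref{thm:main}.

\section{Dyck paths and switches}\label{sec:switches}

We call elements of $[n]$ \emph{sites}. A \emph{path} is a sequence of distinct sites $x,\pi x,\ldots,\pi^tx$. A sequence of sites is \emph{$r$-separated} if any two of its terms differ by at least $r$.

Let $a_x=+1$ if $\pi(x)>x$, let $a_x=-1$ otherwise, and put $b_{\pi(x)}=a_x$. Avoiding $321$ means that $\pi$ sends the $j$-th sign $\pm$ of $a$ to the $j$-th sign $\pm$ of $b$. The pairs of words that occur are exactly those for which $-b_1,a_1,-b_2,a_2,\ldots$ are the steps of a Dyck path; this is a version of the bijection in \cite{BJS}. Let $A,B$ be the partial sums of $a,b$, and let $A^\pm(x),B^\pm(x)$ count the signs $\pm$ up to $x$. Then $D=A-B$ records the heights of the Dyck path at even times, so $D(\lfloor n\,\cdot\rfloor)/\sqrt{2n}$ converges in distribution to $\ee$ in the uniform norm \cite{Kaigh}.

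\begin{ex}
For the $5$-cycle $24153$ we have $a={+}{+}{-}{+}{-}$ and $b={-}{+}{-}{+}{+}$. Exchanging $a_2$ and $a_3$ gives $21453=(1\,2)(3\,4\,5)$.
\end{ex}

Fix $\delta>0$. The \emph{bulk} consists of the sites within $n^{0.8}$ of a site $x$ with $\delta\le D(x)/\sqrt n\le1/\delta$. All local statements in Sections~\ref{sec:switches}--\ref{sec:green} concern the bulk, $n$ is large, and constants $c,C$ may depend on $\delta$. We write $X\lesssim Y$ for $X\le Y\log^Cn$, and we ignore rounding. The parameters are
\begin{gather*}
q=n^{1/4},\qquad K=n^{0.001},\qquad \alpha=10^{-5},\qquad T=n^{12\alpha},\qquad d=n^{4\alpha},\\
\ell=\log^2n+1,\qquad L=qn^{\eps},\qquad N=L\sqrt n,\qquad\theta=n^{5\eps},
\end{gather*}
where $\eps>0$ is a sufficiently small multiple of $\alpha$. We divide the sites into consecutive intervals of length $q$, called \emph{cells}.

An event is \emph{negligible} if its probability is $O(n^{-C})$ for every $C$. Independent fair signs satisfy the Dyck condition with probability of order $n^{-3/2}$, so we may bound probabilities using independent signs, at the cost of a factor $O(n^{3/2})$. In particular, outside a negligible event,
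\begin{equation}\label{eq:modulus}
|A(x)-A(x')|,\ |B(x)-B(x')|\le |x-x'|^{1/2}\log n\qquad\text{for all }x,x'.
\end{equation}
Runs of equal signs then have length less than $\ell$.

Define nondecreasing maps $u_\pm(x)=\min\{z:B^\pm(z)\ge A^\pm(x)\}$, so that $\pi(x)=u_{a_x}(x)$. For a word $w$ in the signs, let $w_t(x)$ be the result of applying to $x$, in order, the maps given by the first $t$ letters. We call $(w_t(x))_t$ an \emph{orbit} and write $w(x)$ for its last term. From \eqref{eq:modulus} we get
\begin{equation}\label{eq:distortion}
u_\pm(x)=x\pm D(x)+O(q\log n),\qquad
\Big||w_t(x)-w_t(x')|^{1/2}-|x-x'|^{1/2}\Big|\le t\log n .
\end{equation}
For the second estimate, note that $a$ has as many signs $\pm$ in $(x,x']$ as $b$ has in $(u_\pm x,u_\pm x']$.

Say that $x'$ is \emph{$t$-near} $x$ if $|x'-x-jD(x)|\le t^2q\log^2n$ for some integer $|j|\le t$. An orbit of length $t\le T$ stays $t$-near its start. Up to constant factors in $t$, nearness is symmetric and satisfies the triangle inequality. The number of cells $t$-near a site is $\lesssim t^3$.

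\begin{lemma}\label{lem:periodic}
Outside a negligible event, for all $x_0$ and all $0\le r\le D_0:=D(x_0)$,
\[
\Big|\sum_{j=0}^{\theta-1}\ \sum_{x_0+jD_0<x\le x_0+jD_0+r}(\pi x-x)\Big|\lesssim q\sqrt{n\theta}.
\]
\end{lemma}

\begin{proof}
The set $\pi([1,x])$ is obtained from $[1,x]$ by adding the next $D(x)/2$ sites with $b=+1$ and deleting the last $D(x)/2$ sites with $b=-1$. Hence
\[
2\sum_{z\le x}(\pi z-z)=\sum_{s\ge0}\big(D(x)-s-B(x+s)+B(x)\big)_++\sum_{s\ge1}\big(D(x)-s+B(x)-B(x-s)\big)_+ .
\]
For $|x-x_0|\le\theta D_0$, dropping the positive parts and summing over $s\le D_0$ makes an error $\lesssim\theta\sqrt n$. Up to an error $\lesssim\theta^2\sqrt n$, the sum in the lemma is therefore a linear form in $O(\theta\sqrt n)$ signs with coefficients $O(\sqrt n)$. Apply Hoeffding's inequality for each value of $x_0,r,D_0$.
\end{proof}

\begin{defin}
Attach an independent fair coin to each site. The pair $\{x,x+1\}$ is a \emph{switch} if its coins show heads and tails in that order, $D(x-1)\ge4$, and $(a_x,b_x)\ne(a_{x+1},b_{x+1})$. To \emph{flip} it, exchange $a_x$ and $a_{x+1}$ if they differ, and exchange $b_x$ and $b_{x+1}$ otherwise. The \emph{network} consists of the coins and the class of $(a,b)$ under flips.
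\end{defin}

Switches are disjoint, and flips preserve both the Dyck condition and the set of switches. Given the network, the states of the switches are thus independent and uniform. Name each arc $x\to\pi x$ by its sign and its rank among the arcs of that sign. Then a flip exchanges the successors of the two arcs entering the switch, and changes no other successor.

\begin{defin}\label{def:window}
A \emph{window} consists of sites $y_0\le y\le y_0+6N$ in the bulk and at most $2\ell$ disjoint paths in $[1,y]$. Let $R$ be the union of these paths and of all cycles of $\pi$ in $[1,y]$ disjoint from them, and let $U=[1,y]\setminus R$. A \emph{tip} is a site $z\in U$ with $\pi^{-1}z\in R$. A switch is \emph{active} if it lies in $U\cap[y_0,y]$.

Let $P$ be the doubly stochastic matrix of the walk that moves from $x$ to $\pi x$, except that from an active switch $\{x,x'\}$ it moves to $\pi x$ or $\pi x'$ with equal probability. For a tip $z$, let $G(z,F)$ be the expected number of visits to $F$ by the walk from $z$, up to and including its first site outside $U$.
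\end{defin}

Since $U$ contains no cycle, the walk and its reversal both leave $U$ almost surely. We say that the paths are \emph{explored} if, given the network, they are found one site at a time by a rule that examines only the switches containing the sites found.

\begin{theorem}\label{thm:best}
Suppose that the paths are explored. Condition on the network, the paths, the set $R$, and the states of the inactive switches. If $F$ does not split an active switch, then $G(z,F)$ is the conditional expectation of the number of visits to $F$ by $z,\pi z,\pi^2z,\ldots$, up to and including the first site outside $U$. In particular, for $x\notin U$, this trajectory leaves $U$ at $x$ with probability $G(z,x)$.
\end{theorem}

\begin{proof}
The active switches are uniform, subject only to the condition that $U$ contains no cycle. Identify each site with its incoming arc. Let $M$ be the successor matrix and $P'$ the matrix $P$, in both cases with the rows outside $U$ set to zero. A flip changes $M$ by a fixed matrix of rank one, so every minor of $1-M$ is affine in the state of each active switch. Its average over all states is therefore the corresponding minor of $1-P'$.

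Now $\det(1-M)$ is $1$ if $U$ contains no cycle and $0$ otherwise. As $z$ never lies on a cycle in $U$, row $z$ of the adjugate of $1-M$ also vanishes when there is a cycle. When there is none, that row is the indicator of the trajectory of $z$. Dividing the two averages gives row $z$ of $(1-P')^{-1}$.
\end{proof}

Because $G(z,F)$ is a function of the conditioning, a bound for it that holds on an event $\mathcal E$ also bounds the probability that $\mathcal E$ occurs and the trajectory visits $F$. We will use this repeatedly, together with the following version of Nash's argument.

\begin{lemma}\label{lem:nash}
Let $P$ be a nonnegative matrix with row and column sums at most $1$. Suppose that $\sum_{x\in S}(1-P(x,S))\ge|S|/\Lambda$ whenever $|S|\le v$, where $v\geq2$. Then $P^t(x,x')\le C\sqrt t/v$ for all integers $t\ge2\Lambda^2\log v$.
\end{lemma}

\begin{proof}
Let $\mathcal D(g)=\langle g,(1-P)g\rangle$. If $g\ge0$ and $\|g\|_1\le1$, then $(g-1/v)_+$ has support of size at most $v$. Cheeger's inequality for $(P+P^{\mathsf T})/2$ gives
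\[
\mathcal D(g)\ge\mathcal D((g-1/v)_+)\ge(\|g\|_2^2-2/v)/(2\Lambda^2).
\]
A row or column $g_s$ of $e^{s(P-1)}$ satisfies $\frac{d}{ds}\|g_s\|_2^2=-2\mathcal D(g_s)$, so $\|g_{t/2}\|_2^2\le3/v$. The entries of $e^{t(P-1)}$ are thus at most $3/v$. Finally, $e^{t(P-1)}\ge ct^{-1/2}P^t$ entrywise.
\end{proof}

\section{Trajectories over short times}\label{sec:local}

We first study orbits of random words, and then transfer the results to trajectories of $\pi$. In the next two proofs the signs are independent. We reveal them from left to right and stop if \eqref{eq:modulus} fails. The first lemma obtains expansion from random shifts, in the spirit of \cite{AR}.

\begin{lemma}\label{lem:expansion}
Outside a negligible event, for every interval $I$ of length $2q$ and every set $S$,
\[
\min(|I\cap S|,|I\setminus S|)\lesssim\big|\{x\ 2\ell\text{-near }I:\ \one_S(x)\ne\one_S(x+1)\text{ or }\one_S(x)\ne\one_S(\pi x)\}\big|.
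\]
\end{lemma}

\begin{proof}
Let $z_1<\cdots<z_k$ fill $I$ with spacing $s=\log^{20}n$, and put $z_i^j=u_+^j(z_i)$ for $j\le\ell$. By \eqref{eq:distortion} the spacings stay in $[s/2,2s]$. Let $u^*(x)=\min\{z:A^-(z)\ge B^-(x)\}$, which is $\pi^{-1}x$ when $b_x=-1$. Let $\Gamma_j$ be the graph on $[k]$ that joins $i$ to $i'$ when $|u^*(z_i^j)-u_+(z_{i'}^j)|\le s$. Its degrees are bounded.

Condition on the signs up to the stopping time $\max(z_k^j,u^*(z_k^{j-1}))$, or up to $z_k$ if $j=0$. This determines the earlier graphs. The site $u^*(z_i^j)$ depends only on the future of $a$, and $u_+(z_{i'}^j)$ only on the future of $b$. They are independent shifted negative binomial variables, with variances of order $q^2$ and means differing by $O(q)$. By the local central limit theorem, each edge of $\Gamma_j$ is present with conditional probability at least $c/k$.

Let $\Delta_j$ be the Laplacian of $\Gamma_j$ and let $M_j=1-\Delta_j/C$, with $C$ so large that $0\le M_j\le1$. For $g$ of mean zero, the conditional expectation of $\|M_jg\|_2^2$ is at most $(1-c)\|g\|_2^2$. So outside a negligible event $M_{\ell-1}\cdots M_0$ has norm at most $1/2$ on such vectors. Telescoping gives $\|g\|_2\le2\sum_j\|g-M_jg\|_2$, and hence $\|g\|_2^2\le C\ell\sum_j\langle g,\Delta_jg\rangle$.

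Apply this to the centered vector $(\one_S(z_i))_i$. Each edge $ii'$ of $\Gamma_j$ gives a route from $z_i$ to $z_{i'}$ made of moves $x\mapsto x\pm1$ and $x\mapsto\pi^{\pm1}x$, and each move is used $\lesssim1$ times in all. Passing from the points $z_i$ to all of $I$ costs at most $s$ for each $x\in I$ with $\one_S(x)\ne\one_S(x+1)$.
\end{proof}

Write $\PP_w$ for probability over a uniformly random word. A site $x$ is \emph{$r$-free} if its orbit of length $T$ is $r$-separated with $\PP_w$-probability at least $1-n^{-0.01}$. \emph{Free} means $n^{0.05}$-free.

\begin{lemma}\label{lem:words}
There are $t_1=\log^{C}n\ge\ell^5$ and $p=\log^{-C'}n$ such that, with probability $1-O(n^{-25})$, the following hold for all sites $x,z$.
\begin{enumerate}[label=(\alph*)]
\item $\PP_w(|w_t(x)-z|\le n^{0.002})\lesssim n^{0.002}/q$ for $t_1\le t\le T$.
\item In each cell, at most $qn^{-0.025}$ sites fail to be $n^{0.06}$-free.
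\item The orbit of $x$ of length $3t_1$ is $n^{0.1}$-separated with $\PP_w$-probability at least $p$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Divide the sites into blocks of length $K$. Consider the chain on blocks that picks a uniform site of the current block, applies $\pi$, and then moves $-1$, $0$ or $1$ blocks with equal probability. It is doubly stochastic in the bulk. Summing Lemma~\ref{lem:expansion} over intervals shows that it satisfies Lemma~\ref{lem:nash} with $v=q/K$ and $\Lambda\lesssim1$. This defines $t_1$. By \eqref{eq:modulus}, the chain follows each word of length $t_1$ with probability at least $2^{-t_1-1}$, and by \eqref{eq:distortion} it then ends within $O(t_1K)$ of the orbit. This proves (a) for $t=t_1$. For larger $t$, condition on the first $t-t_1$ letters.

For (b) and (c) we need the following claim. Let $|w|\le T$ and $r\ge n^{0.01}$, and condition on the signs up to a site $s$. Then
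\begin{equation}\label{eq:sperner}
\PP\big(|w(x)-x|\le r,\text{ and the orbit jumps over }(s,s+2k]\text{ to the right}\big)\le Cr/\sqrt k .
\end{equation}
Here the event includes \eqref{eq:modulus} up to the largest site of the orbit. To see this, condition also on the set $J$ of sites in $(s,s+k]$ with $a=b$, and on all signs outside $J$. We may assume that $|J|\ge k/4$. Changing $j$ sites of $J$ from $(-,-)$ to $(+,+)$ preserves $D$ and weakly decreases both $u_+$ and $u_-$. It lowers the end of the jump by at least $j$. If $j\ge5r$, it therefore lowers $w(x)$ by at least $j/2$, by \eqref{eq:distortion} for the original signs. So the event contains no chain of $5r+1$ elements in the Boolean lattice of $J$. By Erd\H os's theorem \cite{Erdos}, its size is at most $5r$ times the middle binomial coefficient, which proves \eqref{eq:sperner}.

(b) Fix a nonempty word $w$ with $|w|\le T$, let $k=n^{0.2}$ and $r=n^{0.06}$, and let $z_1<z_2<\cdots$ be a residue class modulo $4k$ in a cell. The maximum $s_i$ of the orbit of $z_i$ is a stopping time. If $|w(z_i)-z_i|\le r$, then some rightward step of this orbit ends within $r$ of $s_i$, and so jumps over $(s_{i-1},s_{i-1}+2k]$. By \eqref{eq:sperner} this has conditional probability $O(n^{-0.04})$. There are about $n^{0.05}/4$ indices, so a Chernoff bound has failure probability $e^{-cn^{0.01}}$, which allows a union bound over words.

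Thus for every $w$ the set $\{x:|w(x)-x|\le r\}$ has density $O(n^{-0.04})$ in every cell. By \eqref{eq:distortion}, each map $w_t$ is $O(T^2\log^2n)$-to-one and sends a cell into at most three cells. Sum over pairs of times and apply Markov's inequality.

(c) Put $z_j=u_+^j(x)$. Call $j\in[1,3t_1]$ \emph{bad} if
\[
\sum_w2^{-|w|}\one\big(|w(z_{j-1})-z_{j-1}|\le n^{0.15}\big)>n^{-0.05},
\]
where $w$ runs over words of length at most $3t_1$ with sum $0$ and largest partial sum $1$. Take $k=\delta\sqrt n/10$. Whether $j$ is bad is determined by the signs up to $z_j+k$. By \eqref{eq:sperner} with $s=z_{j-1}+k$, it has conditional probability at most $n^{-0.04}$. With the required probability there are therefore at most $1000$ bad indices for each $x$.

By the gambler's ruin formula, with probability at least $(3t_1+1)^{-1001}$ the partial sums of a random word reach $3t_1$ without stepping down from $0$ or from a bad index. Suppose that two of the first $3t_1+1$ terms of such an orbit are within $n^{0.1}$. The subword between them has sum zero, and the greatest height $j$ that it attains is not bad. Rotate the subword cyclically to begin at height $j-1$. Its starting point is then at distance $\lesssim q$ from $z_{j-1}$, so by \eqref{eq:distortion} it moves $z_{j-1}$ by at most $n^{0.15}$. The total probability of this is $\lesssim n^{-0.05}$, which proves (c).
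\end{proof}

Call $\pi$ \emph{regular} if it satisfies \eqref{eq:modulus} and Lemmas~\ref{lem:periodic}, \ref{lem:expansion} and~\ref{lem:words}. We work on this event from now on. If a site is not $3n^{0.05}$-free, then no site within $n^{0.002}$ of it is $n^{0.06}$-free. So (a) and (b) give
\begin{equation}\label{eq:free}
\PP_w\big(w_t(x)\text{ is not }3n^{0.05}\text{-free}\big)\le n^{-0.02}\qquad(t_1\le t\le2t_1).
\end{equation}

To pass from words to trajectories, divide the relevant part of the bulk into blocks with lengths in $[k/3,k]$, where $k=t_1^4$ or $k=K$. Condition on the sums of $a$ and $b$ in each block and on the signs elsewhere. We call this a \emph{$k$-grid}. The words $a$ and $b$ are then independent uniform rearrangements within the blocks. Fix one regular \emph{reference} permutation with the same sums. We use two facts.

\begin{itemize}
\item By \eqref{eq:distortion}, a trajectory or orbit of $\pi$ of length $t$ stays within $O(tk+t^3\log^2n)$ of the reference orbit with the same signs. For $t\le T$ this is $o(n^{0.002})$.
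\item Call a site of a trajectory a \emph{first visit} if its block has not been visited before. Given the past, its sign $a_x$ has bias $O(k^{-1/2}\log n)$. So each word has between half and twice its uniform probability, as long as it is read at first visits. This holds for $3t_1$ steps if $k=t_1^4$, and for $T$ steps if $k=K$.
\end{itemize}

A trajectory may become entangled with its own past. The next lemma shows that it soon escapes. It plays the role of the relaxed times of Elboim and Sly \cite{ES}, although its proof is different.

\begin{lemma}\label{lem:stretch}
There is a constant $C_1$ with the following property. Let $n^{-\alpha/C_1}\le\eta\le\log^{-C_1}n$ and $\tau=\eta^{-C_1}$. With probability $1-O(n^{-20})$:
\begin{enumerate}[label=(\alph*)]
\item For each $x$ on a cycle longer than $\tau$ there is $t\in[\eta^{-2},\tau]$ such that the sites $\pi^sx$, $\eta t\le s\le t$, are $K$-separated and the sites $\pi^sx\pm1$ are free.
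\item The ends of a path with $t\in[\tau/\eta,2\tau/\eta]$ steps are at distance $\lesssim\eta t\sqrt n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Use a $t_1^4$-grid. Orbits and freeness refer to the reference permutation until the last paragraph. Put $r=t_1^6$. For a set $V$ of at most $T$ sites and $z\in V$, let $\mathrm{esc}(z)$ be the $\PP_w$-probability that the orbit of $z$ of length $2t_1$ is $r$-separated and stays at distance at least $r/2$ from $V$ at positive times. We claim that
\begin{equation}\label{eq:capacity}
|V|\lesssim\sum_{z\in V}\mathrm{esc}(z).
\end{equation}
By Lemma~\ref{lem:words}(a),(c), with probability at least $p/2$ the orbit of $x\in V$ of length $3t_1$ is $n^{0.1}$-separated and stays $n^{0.002}$ away from $V$ from time $t_1$ on. Let $s<t_1$ be the last time at which it is within $sr$ of some $z\in V$. By \eqref{eq:distortion}, the orbit of $z$ under the next $2t_1$ letters stays within $sr+r/2$ of it, so these letters are counted by $\mathrm{esc}(z)$. Given $s$, $z$ and the first $s$ letters, there are $O(t_1r)$ possibilities for $x$. Summing over $x$ proves \eqref{eq:capacity}.

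Now follow the trajectory of $x$. Let $V$ consist of its first $\Lambda j$ first visits, where $\Lambda$ is a large power of $\log n$ and $\Lambda j\le T$. At a first visit $z\in V$, the conditional probability that the next $2t_1$ sites are first visits is at least $\mathrm{esc}(z)/2$. By \eqref{eq:capacity}, these probabilities sum to more than $3t_1\ell$ even when the first $j$ are omitted. Splitting the times into classes modulo $2t_1+1$ shows that, outside a negligible event, a run of $2t_1$ consecutive first visits begins between the $j$-th and the $\Lambda j$-th first visit, whenever the latter exists.

Say that a \emph{mishap} occurs at time $t\le T$ if the preceding $2t_1$ sites are first visits, but $\pi^tx$ is within $K$ of an earlier site or is not $2n^{0.05}$-free. Given the trajectory up to time $t-2t_1$, this has probability at most $3n^{-0.01}$. Indeed, Lemma~\ref{lem:words}(a) excludes the sites visited up to time $t-t_1$. By \eqref{eq:free} the orbit is likely to be free at times $t-t_1$ and $t$, and freeness at time $t-t_1$ excludes the later sites. Hence $3000$ mishaps at times more than $2t_1$ apart occur with probability at most $n^{-27}$.

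Let epoch $i$ last from the $\eta^{-2i}$-th to the $\eta^{-2i-2}$-th first visit, for $1\le i\le6000$. A block has at most $t_1^4$ sites, so if the cycle is longer than $\tau$ and $C_1$ is large, then all epochs end by time $\tau$. Looking at alternate epochs, we may assume that some epoch $i$ has no mishap. A run of $2t_1$ first visits begins in it by time $t_1^4\Lambda\eta^{-2i}$. Every later site of the epoch is then $2n^{0.05}$-free and farther than $K$ from all its predecessors.

The neighbours of these sites are free for $\pi$, so (a) holds with $t$ the end of the epoch. For (b), use a $K$-grid and Azuma's inequality. Outside a negligible event, the signs along every $K$-separated path of length $t\le T$ have sum $\lesssim\sqrt t$ in absolute value. Each piece supplied by (a) therefore moves a distance $\lesssim\eta t\sqrt n$. Cut the given path greedily into such pieces, leaving at most $\tau$ steps.
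\end{proof}

A \emph{test set} is either a set $F=\gamma+1$ or $F=\gamma-1$, where $\gamma$ is a $K$-separated path with at most $n^\alpha$ sites, or an arithmetic progression $F$ with difference $K$ and at most $n^\alpha$ terms. In the second case put $\gamma=\varnothing$. A site of $F$ \emph{escapes} if its trajectory passes $\max F+d\sqrt n$ before meeting $\gamma$, and before meeting $F$ at any time $t\ge t_1$.

\begin{lemma}\label{lem:escape}
Outside a negligible event, every test set has at most $t_1^4$ free sites that do not escape.
\end{lemma}

\begin{proof}
There are polynomially many test sets, since $\gamma$ is specified by its first site and length. Fix one and condition on $\gamma$. Make each site of $\gamma$ a block by itself, and complete this to a $K$-grid. The grid determines $\gamma$, so the remaining signs are still uniformly rearranged.

The \emph{weight} of a block is the sum over $z\in F$ of the $\PP_w$-probability that the reference orbit of $z$ comes within $Ct_1K$ of the block in $t_1$ steps. Since $F$ is $K$-separated, each weight is $O(t_1^2)$, and the total weight is $O(t_1^2|F|)$. Call a block \emph{large} if its weight exceeds $n^{-0.01}$. There are at most $n^{0.011}$ large blocks, and they include those meeting $F\cup\gamma$.

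Choose $\ell$ independent uniform sites of $F$ and follow their trajectories in turn. Stop each one at time $T$, or when it meets $\gamma$ or any previously visited block, or when it enters a large block at a time $t\ge t_1$. The visited blocks have total weight $O(\ell t_1^3)$, and $\gamma$ can be entered only at its first site. Given the earlier trajectories, the next one therefore meets their blocks or $\gamma$ before time $t_1$ with probability $O(\ell t_1^3/|F|)$. By Lemma~\ref{lem:words}(a), it meets their blocks or a large block later with probability at most $n^{-0.2}$. If its start is $n^{0.04}$-free for the reference, then it revisits one of its own blocks with probability at most $2n^{-0.01}$. Finally, it runs for $T$ steps without passing $\max F+d\sqrt n$ with probability $O(d/\sqrt T)=O(1/|F|)$.

Thus the number of sites in $F$ that are $n^{0.04}$-free for the reference and do not escape has $\ell$-th moment at most $(C\ell t_1^3)^\ell$. Markov's inequality completes the proof.
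\end{proof}

\begin{lemma}\label{lem:balance}
Outside a negligible event the following holds for every cell. Let $X_0$ be uniform in the cell and $X_t=\pi^tX_0$. Then $X_0,\ldots,X_T$ are $4$-separated with probability at least $1-n^{-\alpha}$, and for all $s,s'\le t\le T$ and all cells $Q_1,Q_2,Q_3$,
\[
\big|\EE[a_{X_t};\ X_s\in Q_1,\ X_{s'}\in Q_2,\ X_t\in Q_3]\big|\le n^{-\alpha}.
\]
\end{lemma}

\begin{proof}
Given a $K$-grid, the failure probability and the signed expectation both have mean $o(n^{-\alpha})$, by Lemma~\ref{lem:words}(b) and the bound on the bias. They depend on $\lesssim qT^3/K$ blocks, and rearranging one block affects at most $(T+1)K$ starting points. Apply the bounded differences inequality.
\end{proof}

The last lemma of this section says that switches detect a fair share of the boundary of any union of a few paths. Its union bound resembles Karger's cut counting \cite{Karger}. A set $X$ has \emph{complexity at most $k$} if it is the union of the trajectories from a set $X_0$, each stopped at its first site in a set $X_1$, where $|X_1|\le k$ and $X_0$ consists of at most $k$ sites and possibly a half-line $(y,n]$.

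\begin{lemma}\label{lem:cuts}
Outside a negligible event the following holds for all $k\ge1$, all $X$ of complexity at most $k$, and all unions $\Omega$ of at most $k$ intervals in the bulk. If $X$ splits $j$ switches in $\Omega$, then it splits $\lesssim j+k$ pairs $\{x,x+1\}$ for which every $2\ell$-near site lies in $\Omega$.
\end{lemma}

\begin{proof}
Consider a maximal interval of the complement of $X$. Its \emph{fringes} are its first $\ell$ and its last $\ell$ sites, or the whole interval if it has at most $2\ell$ sites. A fringe is \emph{uneven} if $(a_x,b_x)$ is not constant on the fringe together with the adjacent sites of $X$.

Fix $X_0,X_1,\Omega$, for which there are $n^{O(k)}$ choices. Rearranging $a$ and $b$ within the fringes in $\Omega$ preserves $X$, the Dyck condition, and unevenness. After a random rearrangement, an uneven fringe forms a switch with a suitable adjacent site of $X$ with probability at least $c/\ell$. These events are independent for a constant fraction of the uneven fringes. If there are $\mu\ge k\ell^2$ of them, we obtain $c\mu/\ell$ split switches except with probability $e^{-ck\ell}$. So by a union bound the number of uneven fringes in $\Omega$ is always $\lesssim j+k$.

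Next, it is negligible that there are disjoint paths $z_0,\ldots,z_\ell$ and $z_0+1,\ldots,z_\ell+1$ with the same signs at each step. Indeed, delete the sites $z_1+1,\ldots,z_{\ell-1}+1$ from both words. Given the positions of $z_0$ and $z_\ell$, we can ignore $a_{z_0+1}$ and $b_{z_\ell+1}$, follow the first path in the shortened words, and restore the deleted sites by copying. So at most $n^24^{n-\ell+1}$ pairs of words contain such paths.

Now take adjacent sites $x\in X$ and $x'\notin X$. Apply $\pi$ to both for as long as they have the same sign $a$, remain adjacent, and remain inside and outside $X$ respectively. If this lasts $\ell$ steps, then the two sites lie on short parallel cycles, one inside $X$ and one outside. The first cycle contains one of the $k$ specified sites of $X_0$, or the second contains $y$, so this accounts for $O(k\ell)$ pairs. There are at most $2k$ arcs entering or leaving $X$, which account for $O(k\ell)$ more.

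In the remaining cases, either the two signs $a$ differ, or the two images are separated by a run of fewer than $\ell$ sites with the opposite sign $b$. In the first case the site outside $X$ lies in an uneven fringe, and in the second case its image does. Each fringe is reached from $O(\ell^2)$ pairs.
\end{proof}

\section{The Green's function}\label{sec:green}

Let $\mathcal E$ be the event that the conclusions of Section~\ref{sec:local} hold. Here Lemma~\ref{lem:stretch} is used for $\eta=n^{-6\eps}$ and for one value $\eta=\log^{-C}n$ chosen below. We also require, for all $y_0,y$, that resampling the switches in $[y_0,y]$ yields a permutation satisfying Lemma~\ref{lem:balance} with probability at least $1-1/n$. Resampling preserves the law of $\pi$, so $\PP(\mathcal E)=1-O(n^{-20})$. We work on $\mathcal E$ throughout this section.

Fix $y_0$. A site $z$ of a test set $F$ is \emph{recurrent} at $y$ if $\pi^tz\in F$ for some $t\ge t_1$ with $z,\pi z,\ldots,\pi^tz\le y$. Call $y$ \emph{good} if each test set in $[y_0,y_0+7N]$ has at most $3t_1^4$ free recurrent sites. We will show that every $y$ is good. Until then, fix a window in which $y$ is good.

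Every site of $F$ on a cycle in $[1,y]$ is recurrent, as are all but $t_1$ of its sites on any one path in $[1,y]$. So $R$ contains at most $4t_1^4$ free sites of each test set. Dividing a cell $Q$ to the right of $y_0$ into progressions and using Lemma~\ref{lem:words}(b), we get
\begin{equation}\label{eq:sparse}
|Q\cap R|\le qn^{-\alpha/2}.
\end{equation}
Cutting a path greedily into the pieces of Lemma~\ref{lem:stretch}(a), we also get:
\begin{equation}\label{eq:contacts}
\text{a path of $\tau/\eta$ sites in $(y_0,y]$ has $O(\tau)$ sites adjacent to $R$.}
\end{equation}

For a function $g$ on $U$, extended by zero, put $\|\nabla g\|=\sum_{x,x'}P(x,x')|g(x)-g(x')|$. For a cell $Q$, let $Q^*$ be its union with the next cell. Let $Q^\uparrow$ be a cell to its right that receives at least $q/7$ arcs from $Q$. One exists by \eqref{eq:modulus} and \eqref{eq:distortion}. Any two $t$-near cells are joined by a chain of $\lesssim t^C$ \emph{links}, each joining consecutive cells or a pair $Q,Q^\uparrow$.

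\begin{prop}\label{prop:iso}
Let $S\subseteq U$, $S'=[n]\setminus(S\cup R)$, and $v(Q)=\min(|S\cap Q^*|,|S'\cap Q^*|)$. Then the sum of $v(Q)$ over the cells to the right of $y_0+\frac12\sqrt{dn}$ is $\lesssim\|\nabla\one_S\|$.
\end{prop}

\begin{proof}
We may assume that $S\ne\varnothing$, so that $\partial:=\|\nabla\one_S\|\ge1$. Since $U$ contains no cycle, both $S$ and $S'$ have complexity $O(\partial+\ell)$. Let $V(s)$ be the sum of $v(Q)$ over the cells to the right of $s$. We show that
\begin{equation}\label{eq:absorb}
V(s)\le\tfrac12V(s')+\partial\log^Cn,\qquad\text{where }s'=s-\sqrt n\log^Cn>y_0.
\end{equation}
Iterating this $\ell$ times proves the proposition. Each count below is over the part of the bulk to the right of a point between $s'$ and $s$, which moves left by $\lesssim\sqrt n$ from one estimate to the next.

Call $Q$ \emph{heavy} if $|S\cap Q|>|S'\cap Q|$, and \emph{light} otherwise. Cells beyond $y$ are light. Call $Q$ \emph{mixed} if cells of both kinds are $C\tau/\eta$-near it. By \eqref{eq:sparse}, a link between a heavy and a light cell contributes at least $cq$ to $V+\partial$. So the number of mixed cells is $\lesssim(V(s')+\partial)/q$. This number, and the number of sites of $R$ in or adjacent to mixed cells, are therefore both $\lesssim n^{-\alpha/2}(V(s')+\partial)$.

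Let $\tilde S$ be the union of $S$ with the sites of $R$ in heavy cells, and apply Lemma~\ref{lem:expansion} to $\tilde S$. Apart from sites of $R$ in mixed cells, only $O(\partial+\ell)$ sites have $\one_{\tilde S}(x)\ne\one_{\tilde S}(\pi x)$. To count the pairs $\{x,x+1\}$ split by $\tilde S$, note that $\tilde S$ agrees with $S$ in light cells and with the complement of $S'$ in heavy cells. Apply Lemma~\ref{lem:cuts} to $S$, with $\Omega$ the union of the light and the mixed cells, and to $S'$, with $\Omega$ the union of the heavy and the mixed cells. In both cases the number of intervals in $\Omega$ exceeds the number of mixed cells by at most two. There are $O(\partial)$ switches between $S$ and $S'$. Altogether,
\[
V(s)\le\Lambda Y+\big(\partial+n^{-\alpha/2}V(s')\big)\log^Cn.
\]
Here $\Lambda$ is a power of $\log n$ independent of $\eta$. The quantity $Y$ counts the sites adjacent to $R$ that lie in $S$ and an unmixed light cell, or in $S'$ and an unmixed heavy cell.

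Cut the paths forming $S$ and $S'\cap[1,y]$ into pieces of $\tau/\eta$ sites, with a shorter final piece in each. A piece that contributes to $Y$ lies entirely in cells where its own class is the minority. So at most $\eta V(s')/\tau$ full pieces contribute, and by \eqref{eq:contacts} each contributes $O(\tau)$. At most $O(\partial+\ell)$ short pieces contribute, because a piece of $S'$ that ends by crossing $y$ is not near an unmixed heavy cell. Thus $Y\le C\eta V(s')+\partial\log^Cn$. Choosing $\eta=\log^{-C}n$ much smaller than $1/\Lambda$ gives \eqref{eq:absorb}.
\end{proof}

From now on, sums over cells are restricted to cells to the right of $y_1=y_0+\sqrt{dn}$. Let $g\ge0$ be supported on $U$. Let $m(Q)$ be the least median of $g$ on $Q^*\setminus R$, and write $m(x)=m(Q)$ for $x\in Q$. Let $\osc_t(Q)$ be the oscillation of $m$ over the cells $t$-near $Q$. Integrating Proposition~\ref{prop:iso} over the level sets of $g$, and then summing along links, gives for $t\le n^{C\eps}$
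\begin{equation}\label{eq:poincare}
\sum_Q\sum_{x\in Q^*\setminus R}|g(x)-m(Q)|\lesssim\|\nabla g\|,\qquad
\sum_Q\osc_t(Q)\lesssim t^C\|\nabla g\|/q.
\end{equation}
Moreover, for each interval $I$ of length $O(\sqrt n)$ to the right of $y_1$,
\begin{equation}\label{eq:round}
\sum_{x\in I}m(x)\lesssim\|\nabla g\|.
\end{equation}
To see this, let $I_j=(u_+^j(y_1),u_+^{j+1}(y_1)]$. The permutation $\pi$ maps the sites of $I_j$ with $a=+1$ onto the sites of $I_{j+1}$ with $b=+1$. The means of $m$ on these two sets differ by at most $Cn^{-1/2}\sum_{I_j}|m(x)-m(\pi x)|$. Within $I_j$, summation by parts and \eqref{eq:modulus} show that the means of $m$ over all sites, over those with $a=+1$, and over those with $b=+1$ differ by $\lesssim1/q$ times the total variation of $m$ on $I_j$. By \eqref{eq:poincare} all these differences sum to $\lesssim\|\nabla g\|/\sqrt n$. As $m$ vanishes on cells beyond $y$, this proves \eqref{eq:round}.

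Now fix a tip $z$ and take $g$ to be $h=G(z,\cdot)\one_U$. If $\nu$ is the distribution of the site at which the walk leaves $U$, then
\begin{equation}\label{eq:harmonic}
hP=h-\delta_z+\nu,\qquad 0\le h\le h(z)=1.
\end{equation}
The upper bound holds because $P$ is doubly stochastic and no step leads from $U$ to $z$. Put $\omega(Q)=\max_{x\in Q\setminus R}|h(x)-m(Q)|$.

\begin{prop}\label{prop:green}
There is $t_2\lesssim1$ for which the following hold.
\begin{enumerate}[label=(\alph*)]
\item Let $d'\ge d/2$ and $z\ge y_0+d'\sqrt n$. Then
\[
\|\nabla h\|\lesssim L,\qquad\sum_{x\ge y_0}h(x)\lesssim L^2,\qquad\sum_Q\omega(Q)\lesssim n^\eps,
\]
and $G(z,x)\lesssim n^\eps(1/d'+1/q)$ for all $x\le z-d'\sqrt n$.
\item Let $z\ge y_0+N$. Then $m\lesssim n^{2\eps}/q$, and $G(z,x)\lesssim n^{2\eps}/q$ unless $x$ is $t_2$-near $z$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) Put $M=\|\nabla h\|$. By Proposition~\ref{prop:iso} and Lemma~\ref{lem:nash}, there is $t\lesssim1$ such that the walk killed outside $U$ has $t$-step transition probabilities $\lesssim1/q$ into sites to the right of $y_1$. Let $t_2=Ct$. If $x\in U$ is not $t_2$-near a tip, then $h(x)$ is a combination of nearby values of $h$ with these probabilities as weights. The weights sum to $1$, except when $x$ is near a cell beyond $y$, where $m=0$. On the $\lesssim1$ cells near tips we use $\omega\le1$. So \eqref{eq:poincare} gives $\sum_Q\omega(Q)\lesssim1+M/q$.

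It follows that $[z-d'\sqrt n/2,z)$ contains an interval $I$ of length $3D(y)$ on which $h|_U$ and $m$ are within $\lesssim(1+M/q)/d'$ of a common constant. By \eqref{eq:round} we may take the constant to be $\lesssim M/\sqrt n$. No step jumps over $I$, so \eqref{eq:harmonic} and the maximum principle give
\begin{equation}\label{eq:left}
h\lesssim(1+M/q)/d'+M/\sqrt n\qquad\text{on $I$ and to its left.}
\end{equation}
Using this on $[y_0,y_1]$, and \eqref{eq:poincare} and \eqref{eq:round} on the rest, we obtain $\sum_{x\ge y_0}h(x)\lesssim LM+\sqrt n$.

Let $\Phi(s)=s\log s$. By \eqref{eq:harmonic}, $\sum\Phi(h)-\sum\Phi(hP)=-\sum\Phi(\nu)\le\log n$. Passing from $h$ to $hP$ averages the two values at each active switch and then permutes the sites. Therefore
\begin{equation}\label{eq:entropy}
\sum_{\{x,x'\}\text{ active}}\frac{(h(x)-h(x'))^2}{h(x)+h(x')}\le2\log n.
\end{equation}
If $\psi$ is nondecreasing and $1$-Lipschitz with $\psi(0)=0$, then \eqref{eq:harmonic} also gives
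\begin{equation}\label{eq:gradient}
\|\nabla\psi(h)\|\le2+\sum_{\{x,x'\}\text{ active}}|\psi(h(x))-\psi(h(x'))|.
\end{equation}
By Cauchy--Schwarz, $M^2\lesssim LM+\sqrt n$. Hence $M\lesssim L$, and (a) follows.

(b) Let $S\subseteq U$ lie to the right of $y_1$, and put $\partial=\|\nabla\one_S\|$. Then
\begin{equation}\label{eq:planar}
|S|\lesssim\partial+n^\eps\partial^2/q.
\end{equation}
Indeed, divide the sites into intervals of length $\sqrt n$ and consider the medians of $\one_S$. By \eqref{eq:round}, each interval contains $\lesssim\partial/q$ cells with median $1$. By \eqref{eq:poincare}, the median is nonconstant on $\lesssim\partial/q$ intervals, and $S$ has $\lesssim\partial$ sites in cells with median $0$. If the median is $1$ on a whole interval, then $\sqrt n\lesssim\partial$, and \eqref{eq:planar} follows from $|S|\le6N$.

Let $\rho\ge n^{2\eps}/q$, and let $k(\rho)$ be the size of $\{h>\rho\}$. By (a) this set lies to the right of $y_1$. For $\psi(s)=\min((s-\rho)_+,\rho)$ we have $|\psi(s)-\psi(s')|^2\le C\rho(s-s')^2/(s+s')$. So \eqref{eq:entropy} and \eqref{eq:gradient} give $\|\nabla\psi(h)\|\lesssim1+\sqrt{\rho k(\rho)}$. Some level set between $\rho$ and $2\rho$ therefore has $\partial\lesssim1/\rho+\sqrt{k(\rho)/\rho}$, and \eqref{eq:planar} yields
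\[
k(2\rho)\lesssim n^{-\eps}(k(\rho)+q).
\]
After a bounded number of doublings we reach $\rho=O(n^{2\eps}/q)$ with $k(\rho)<q/2$. Thus $m\le\rho$.

The medians of $(h-\rho)_+$ vanish, so its sum $H$ satisfies $H\lesssim\|\nabla(h-\rho)_+\|\lesssim1+\sqrt{H+\rho q}$. Hence $h$ has sum $\lesssim n^{2\eps}$ on every cell. The bound on the $t$-step transition probabilities now gives the pointwise estimate to the right of $y_1$, and \eqref{eq:left} gives it elsewhere.
\end{proof}

\begin{prop}\label{prop:good}
After removing a negligible event from $\mathcal E$, every $y\in[y_0,y_0+6N]$ is good, for every $y_0$ in the bulk.
\end{prop}

\begin{proof}
Clearly $y_0$ is good. In passing from $y$ to $y+1$, a newly recurrent site equals $y+1$ or lies on the maximal path in $[1,y]$ leading to $y+1$. So each test set gains at most $t_1+1$ recurrent sites. By Lemma~\ref{lem:escape}, it suffices to show that the following event is negligible for each $y$ and each test set $F$: the event $\mathcal E$ holds, $y$ is good, and $t_1^4$ sites of $F$ both escape and are recurrent at $y$.

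Follow the trajectories of such sites until they pass $\max F+d\sqrt n$. These paths lie in $[1,y]$ and avoid $\gamma$. Two of them meet only if one starts within the first $t_1$ steps of the other, so we can choose $\ell$ disjoint ones. There are at most $n^{\alpha\ell}$ choices for the ranks of their starting points in $F$.

Fix one choice, and explore $\gamma$ and these $\ell$ paths. Then extend the $\ell$ paths in turn, each until it reaches $F\cup\gamma$, stopping the procedure if one leaves $[1,y]$. The cycles in $R$ are the same throughout, so the conditionings in Theorem~\ref{thm:best} form a filtration. By Proposition~\ref{prop:green}(a), each extension reaches $F\cup\gamma$ with conditional probability $\lesssim n^{\alpha+\eps}/d$, provided that $\mathcal E$ holds and $y$ is good. The event in question thus has probability at most $(n^{2\alpha+\eps}d^{-1}\log^Cn)^\ell$, which is negligible.
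\end{proof}

It remains to find the constant in the Green's function. Let $t_3=Ct_2$ with $C$ large. Call a cycle \emph{wide} if, for each of its sites $x$, it contains a site that is not $t_3$-near $x$.

\begin{theorem}\label{thm:ohm}
Consider a window with $y=y_0+6N$ and a bounded number of paths. Suppose that every path begins to the left of $y-5N$, that every tip is within $O(\sqrt n)$ of $y-N$, and that
\begin{equation}\label{eq:wide}
\text{the paths and wide cycles of $R$ have at most $Nn^{3\eps}/q$ sites in $[y-3N,y]$.}
\end{equation}
If $z$ is a tip and $x$ is the first site of a path, with $\pi^{-1}x\in U$, then uniformly on $\mathcal E$,
\[
G(z,x)=(2+o(1))\frac{N}{D(y)^2}.
\]
\end{theorem}

\begin{proof}
As in the proof of \eqref{eq:left}, there is an interval of length $3D(y)$ in $[y-2N,y-3N/2]$ on which $h|_U$ is within $\lesssim n^\eps/L=1/q$ of a constant $h_0\lesssim N/n$. The reversed walk from any site of $U$ to its left must meet this interval before leaving $U$. So $h|_U$ is within $\lesssim1/q$ of $h_0$ everywhere to its left, and so is $G(z,x)$. As $1/q=n^{-\eps}N/n$, we need only evaluate $h_0$.

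Let $y_*$ be a cell boundary within $q$ of $y-5N/2$, and put $f(x)=(x-y_*)_+$. The walk leaves $U$ by crossing $y$ with probability $1-o(1)$, so \eqref{eq:harmonic} gives
\begin{equation}\label{eq:flux}
\langle h,Pf-f\rangle=\langle\nu,f\rangle-f(z)=(1+o(1))N.
\end{equation}
We evaluate the left side in another way, using $\sum_Q\osc_t(Q)\lesssim t^Cn^\eps$ and $N=n^\eps q\sqrt n$ throughout.

\emph{Step 1: filling in $R$.} Let $\tilde h=h+m\one_R$, where we set $m=0$ to the left of $y_1$. We claim that
\[
\langle\tilde h-h,Pf-f\rangle=\sum_{x\in R}m(x)(f(\pi x)-f(x))=o(N).
\]
Take $\eta=n^{-6\eps}$ in Lemma~\ref{lem:stretch}, and let $t=\tau/\eta=n^{O(\eps)}$. Cut the paths and the wide cycles that are longer than $t$ into pieces with between $t$ and $2t$ steps. Regard every other cycle as a single piece. Shorter paths do not reach the support of $f$. Each piece is $O(t)$-near any of its sites. By \eqref{eq:sparse}, replacing $m$ on each piece by its value at one site of the piece costs $\lesssim Nt^Cn^{-\alpha/2}$.

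The sum over each piece now telescopes. An uncut cycle contributes zero. Any other piece contributes $\lesssim(n^{2\eps}/q)\,\eta t\sqrt n$, by Proposition~\ref{prop:green}(b) and Lemma~\ref{lem:stretch}(b). By \eqref{eq:wide} at most $Nn^{3\eps}/(qt)$ such pieces contribute, for a total $\lesssim Nn^{-\eps}$. This proves the claim.

\emph{Step 2: the main term.} Write $Pf-f=\kappa+\beta$, where
\[
\beta(x)=\one(x>y_*)\sum_{x'}P(x,x')(x'-x)
\]
and $\kappa(x)\ge0$ is the expected distance by which a step from $x$ overshoots $y_*$ when crossing it. By \eqref{eq:modulus}, the overshoots in each direction fill $[0,D(y)]$ with asymptotic density $1/2$. So $\sum\kappa=(1+o(1))D(y)^2/2$, and
\[
\langle\tilde h,\kappa\rangle=(1+o(1))h_0D(y)^2/2+o(N).
\]
In view of \eqref{eq:flux}, it remains to prove that $\langle\tilde h,\beta\rangle=o(N)$.

\emph{Step 3: replacing $\tilde h$ by $m$.} Let $(X_t)$ be the walk $P$ from a uniform site of a cell $Q$, and let $\chi_t$ be the sign of $X_{t+1}-X_t$. Then $X_{t+1}-X_t=\chi_tD(X_0)(1+O(n^{-0.1}))$ for $t\le\theta$. Couple this walk with a trajectory of the permutation obtained by resampling the switches in $[y_0,y]$. The two use the same arcs until they revisit a switch or come within distance $1$ of $R$. Their sites differ by at most $1$ until then, and $X_t$ has mass at most $1/q$ at each site. So Lemma~\ref{lem:balance} and \eqref{eq:sparse} give, for $s,s'\le t\le\theta$,
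\begin{equation}\label{eq:balance}
\big|\EE[\chi_t;\ X_s\in Q_1,\ X_{s'}\in Q_2,\ X_t\in Q_3]\big|\lesssim\theta^Cn^{-\alpha/2}.
\end{equation}

Let $\bar\beta=\theta^{-1}\sum_{t<\theta}P^t\beta$. The cells of $X_s$ and $X_{s+1}$ determine $\chi_s$, so by \eqref{eq:balance} the second moment of $\sum_{t<\theta}\chi_t\one(X_t>y_*)$ is $O(\theta)$. Hence $\sum_{x\in Q}|\bar\beta(x)|=O(q\sqrt{n/\theta})$, and Proposition~\ref{prop:green}(a) gives
\[
|\langle\tilde h-m,\bar\beta\rangle|\le\sum_Q\omega(Q)\sum_{x\in Q}|\bar\beta(x)|\lesssim N\theta^{-1/2}.
\]
By \eqref{eq:harmonic} and \eqref{eq:sparse}, the function $\tilde h-\tilde hP$ has $\ell^1$ norm $\lesssim Ln^{-\alpha/2}$ to the right of $y-3N$. So $|\langle\tilde h,\beta-\bar\beta\rangle|\lesssim\theta Nn^{-\alpha/2}$. Finally, since $P$ is doubly stochastic,
\[
\langle m,P^t\beta-\beta\rangle=\sum_{Q,Q'}(m(Q)-m(Q'))\sum_{x\in Q,\ x'\in Q'}P^t(x,x')\beta(x'),
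\]
which is $\lesssim\theta^CNn^{-\alpha/2}$ in absolute value by \eqref{eq:balance}. These three estimates show that $\langle\tilde h,\beta\rangle=\langle m,\beta\rangle+o(N)$.

\emph{Step 4: the remaining drift.} As $m$ is constant on cells, averaging over switches matters only at cell boundaries. Thus
\[
\langle m,\beta\rangle=\sum_{x>y_*}m(x)(\pi x-x)+o(N).
\]
Cover the support of this sum by $O(L/\theta)$ consecutive intervals $(x_0,x_0+\theta D(x_0)]$, starting at $y_*$. Each consists of $\theta$ periods of length $D(x_0)$. On each interval, let $\hat m$ be the periodic extension of $m$ from the period on which $m$ has least total variation. These variations sum to $\lesssim n^\eps/\theta$. Summation by parts and Lemma~\ref{lem:periodic} give
\[
\Big|\sum_x\hat m(x)(\pi x-x)\Big|\lesssim\Big(\frac L\theta\cdot\frac{n^{2\eps}}q+\frac{n^\eps}\theta\Big)q\sqrt{n\theta}\lesssim Nn^{-\eps/2}.
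\]
Each cell $Q$ splits into a bounded number of intervals on which $m-\hat m$ is constant and at most $\osc_{C\theta}(Q)$ in absolute value. By \eqref{eq:modulus} and \eqref{eq:distortion}, the sum of $\pi x-x$ over such an interval is $\lesssim\sqrt{nq}$ in absolute value. So $m-\hat m$ contributes $\lesssim\theta^CN/\sqrt q$. Hence $\langle m,\beta\rangle=o(N)$, as required.
\end{proof}

\section{Proof of the limit theorem}\label{sec:proof}

Theorem~\ref{thm:ohm} supplies the rate in Definition~\ref{def:limit}, and we finish by applying it in successive windows.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We begin with part \ref{part:marks}. Call $x_1,\ldots,x_r$ \emph{marks}. Fix $s<1$. Let $\mathcal B$ be the event that the points $\xi_i$ are $\delta$-separated and less than $s-\delta$, and that $\delta\le D/\sqrt n\le1/\delta$ on $[\min x_i,sn]$ for every state of the switches. This event depends only on the network and the $\xi_i$, on which we condition. Its probability tends to $1$ as $n\to\infty$, then $\delta\to0$, then $s\to1$. All estimates below are on $\mathcal B$.

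Let $y$ run over the multiples of $N$ up to $sn$. Say that source $i$ is matched to sink $j$ by stage $y$ if the trajectory from $x_i$ reaches $x_j$, as its next mark, without leaving $[1,y]$. At stage $y$, explore the trajectory from each mark in $[1,y]$ up to the site preceding the next mark, or through its first site beyond $y$. Call the step from $y-N$ to $y$ \emph{ordinary} if no mark lies in $[y-5N,y+N]$.

Consider an ordinary step, and form the window with $y_0=y-6N$ and the paths explored at stage $y-N$. By Theorem~\ref{thm:best}, an unmatched source with tip $z$ is matched to an unmatched sink $j$ in this step with conditional probability $G(z,x_j)$. On $\mathcal E$ this is $\lesssim n^\eps/q=N/n$, by Proposition~\ref{prop:green}(a).

We check that \eqref{eq:wide} usually holds, by applying Theorem~\ref{thm:best} to two auxiliary explorations. First, explore the trajectory from one mark until it passes $y-4N$. By Proposition~\ref{prop:green}(a), the expected number of sites of $[y-3N,y]$ that it then visits before leaving $[1,y]$ is $\lesssim L^2=Nn^\eps/q$. Second, explore the trajectory from a site $x\in[y-3N,y]$ until it is no longer $t_3$-near $x$. By Proposition~\ref{prop:green}(b), the site $x$ lies on a wide cycle in $[1,y]$ with probability $\lesssim n^{2\eps}/q$. Markov's inequality shows that \eqref{eq:wide} fails with probability $\lesssim n^{-\eps}$. So Theorem~\ref{thm:ohm} gives
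\[
\EE\Big|G(z,x_j)-\frac{2N}{D(y)^2}\Big|=o(N/n),
\]
uniformly over ordinary steps, where the expectation is restricted to the event that the source and sink are unmatched. Two matchings occur in the same ordinary step with probability $\lesssim(N/n)^2$: explore the first trajectory to its end, and apply the upper bound to the second. There are at most $n/N$ steps, so these errors sum to $o(1)$.

Only a bounded number of steps are not ordinary, and with probability $1-o(1)$ no matching occurs in them. To see this, fix a mark $x_i$ and let $y$ be the multiple of $N$ in $(x_i+5N,x_i+6N]$. Form the window with $y_0=y-6N$ whose paths are the maximal paths in $[1,y]$ through the earlier marks. The point $\xi_i$ is uniform and independent of $\pi$ and the other marks, so \eqref{eq:sparse} shows that $x_i\in R$ with probability $o(1)$. If $x_i\notin R$, then neither source $i$ nor sink $i$ is matched by stage $y$. A matching among the earlier marks in these steps has probability $\lesssim N/n$, by the estimate for ordinary steps applied to those marks alone.

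It follows that the matchings can be coupled, with probability $1-o(1)$, to a Markov chain in which each available pair is matched in step $y$ with probability $2N/D(y)^2$. Here we may use the value of $D(y)$ for any fixed state of the switches. For $y=tn$,
\[
\frac{2N}{D(y)^2}=\frac Nn\Big(\frac{D(tn)}{\sqrt{2n}}\Big)^{-2}.
\]
Since $D(\lfloor n\,\cdot\rfloor)/\sqrt{2n}$ converges to $\ee$, this chain converges jointly with it to the process of Definition~\ref{def:limit} on $[0,s]$. The probability that the limiting process is complete by time $s$ tends to $1$ as $s\to1$. This proves \ref{part:marks}.

For \ref{part:lengths}, we use Kingman's continuity theorem \cite[Section 2.3]{Pitman}. It states that ranked block frequencies converge in finite-dimensional distributions if the partitions induced on random samples of each fixed size converge in distribution. By \ref{part:marks} it applies here. The limiting frequencies have sum $1$ provided that $\PP(\sigma_r(1)=1)\to0$ as $r\to\infty$.

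In Definition~\ref{def:limit}, the number of unmatched sinks increases at each $\xi_i$, and when it equals $k$ it decreases at rate $k^2\ee(t)^{-2}$. Its value $k_r$ at time $\xi_1$ therefore tends to infinity in probability. Source $1$ is equally likely to be matched to each of these $k_r$ sinks, so $\PP(\sigma_r(1)=1)\le\EE[1/k_r]\to0$. Finally, coordinatewise convergence of probability vectors to a probability vector is convergence in $\ell^1$.
\end{proof}

\end{document}
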